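\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Mult}{\mathcal{S}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\title{A short proof of the regularity of infinitesimal CR automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\"urd\"os and Lamel attached to every abstract CR manifold an ideal of
multipliers $\lambda$ such that $\lambda X$ is smooth whenever $X$ is an
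infinitesimal CR automorphism extending microlocally to a wedge. We prove this
theorem in a few lines, without pseudodifferential operators or elliptic
regularity. We also give short proofs of their smoothness theorem for CR-regular
manifolds and of its application to hypersurfaces of infinite type. An example
shows that CR-regularity must be understood to include a constant order of
vanishing, as it does in their proof.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Reflection principles deduce the regularity of a CR map from a one-sided
extension property and a nondegeneracy condition. Classical instances are the
results of Nirenberg, Webster and Yang \cite{NWY} for strictly pseudoconvex
hypersurfaces and of Baouendi, Jacobowitz and Treves \cite{BJT} for real-analytic
manifolds. In the smooth category, Lamel \cite{La} treated finitely nondegenerate
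maps. Berhanu and Xiao \cite{BX} allowed the source to be abstract, replacing
holomorphic extension by a condition on the wavefront set.

For symmetries of a purely abstract CR structure, the basic results are those of
F\"urd\"os and Lamel \cite{FL}. F\"urd\"os \cite{Fu} carried them over to
Denjoy--Carleman classes. Later, Lamel and Mir \cite{LM} studied sections of CR
vector bundles, and Lamel and Braun Rodrigues \cite{LB} studied infinitesimal
automorphisms of involutive structures. The purpose of this note is to give a
short and elementary proof of the results of \cite{FL}.

Throughout, $(M,\V)$ is a smooth abstract CR manifold, $T'M$ is its holomorphic
cotangent bundle, of rank $N$, and $T^0M$ is its characteristic bundle. These
notions, and that of an infinitesimal CR diffeomorphism with distributional
coefficients, are recalled in Section~\ref{sec:prelim}.

\begin{definition}\label{def:ext}
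An infinitesimal CR diffeomorphism $X$ \emph{extends microlocally to a wedge with
edge $M$} if $\WF(\omega(X))\subset\Gamma$ for all holomorphic forms $\omega$,
where $\Gamma$ is a fixed set whose fibers $\Gamma_p$ are closed convex cones in
$T^0_pM\setminus\{0\}$.\footnote{The cone containing the wavefront sets is called
$\Gamma^0$ in \cite{FL}; see Section~5 there.}
\end{definition}

Let $E$ be the module over $\E(M)=C^\infty(M,\C)$ generated by the iterated Lie
derivatives
\[
\Lie_{L_1}\cdots\Lie_{L_j}\theta,\qquad j\ge0,
\]
of characteristic forms $\theta$ along CR vector fields $L_1,\dots,L_j$. The
\emph{multipliers} are the elements of the ideal
$\Mult=\bigwedge^NE\subset\E(M)$ generated by the functions
\begin{equation}\label{e:mult}
\det\bigl(V^i(Y_j)\bigr)_{i,j=1}^N,\qquad V^i\in E,\quad
Y_j\in\Gamma(M,(T'M)^*).
\end{equation}
The central result is the following \cite[Theorem~1]{FL}.

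\begin{theorem}\label{thm:mult}
Suppose that $X$ is an infinitesimal CR diffeomorphism of $(M,\V)$ with
distributional coefficients, extending microlocally to a wedge with edge $M$.
Then $\omega(X)$ is smooth for all $\omega\in E$, and $\lambda X$ is smooth for
all $\lambda\in\Mult$.
\end{theorem}

One calls $M$ \emph{finitely nondegenerate} if $1\in\Mult$. Taking $\lambda=1$
gives \cite[Corollary~1]{FL}, with no need for the local integrability assumed
there.

\begin{corollary}\label{cor:fin}
If $M$ is finitely nondegenerate, every $X$ as in Theorem~\ref{thm:mult} is
smooth.
\end{corollary}

For locally integrable $X$, certain zeros of the multipliers do no harm. We call
$M$ \emph{CR-regular at $p$} if there is a multiplier $\lambda$ whose zero set
near $p$ is a real hypersurface $\Sigma$, and which vanishes to the same finite
order $\ell$ at all points of $\Sigma$. By Taylor's formula, this means that
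$\lambda=\mu s^\ell$, where $s$ is a defining function of $\Sigma$ and
$\mu(p)\neq0$. The next statement contains \cite[Theorem~2]{FL} in this sense.

\begin{theorem}\label{thm:main}
Let $X$ be as in Theorem~\ref{thm:mult} and locally integrable. If $M$ is
CR-regular at $p$, then $X$ is smooth near $p$. More generally, this is so if
some multiplier factors near $p$ as $\mu s_1\cdots s_\ell$, where $\mu$ is smooth
with $\mu(p)\ne0$, and the $s_j$ are smooth real-valued functions, not
necessarily distinct, with $ds_j(p)\neq0$.
\end{theorem}

A comment on the definition is in order. The form $\mu s^\ell$ is what the
division argument in \cite[Section~4]{FL} requires, and it is how CR-regularity
is spelled out in \cite[Section~6]{FL}. The wording in the introduction of
\cite{FL} is weaker: it asks only that the zero set of $\lambda$ be a
hypersurface and that $\lambda$ not be flat at $p$. Under that wording the
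theorem is false. We record what remains true, together with a counterexample.

\begin{proposition}\label{prop:literal}
Consider the condition that some multiplier is not flat at $p$ and has a real
hypersurface $\Sigma\ni p$ as its zero set near $p$.
\begin{enumerate}
\item[(i)] Under this condition, every locally integrable $X$ as in
Theorem~\ref{thm:mult} is, near $p$, smooth outside a closed nowhere dense subset
of $\Sigma$.
\item[(ii)] For each integer $r\geq1$ there is a real-analytic hypersurface
$M\subset\C^3$ which satisfies this condition at every point and carries a
nonsmooth infinitesimal CR automorphism of class $C^r$ extending microlocally to
a wedge with edge $M$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:main} applies to \emph{weakly $k$-nondegenerate} hypersurfaces,
$k\ge 1$. In suitable coordinates $(z,w)\in\C^n\times\C$ centered at $p$, these
have the form
\begin{equation}\label{e:weak}
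\imag w=s^m\varphi(z,\bar z,s),\qquad s=\real w,\quad m\geq1,
\end{equation}
where $\varphi_{z^\alpha}(0)=\varphi_{\bar z^\alpha}(0)=0$ for $|\alpha|\le k$,
and the vectors $\varphi_{z\bar z^\alpha}(0)$ with $|\alpha|\le k$ span $\C^n$.
We recover \cite[Corollary~2]{FL}.

\begin{corollary}\label{cor:weak}
A smooth hypersurface which is weakly $k$-nondegenerate at $p$ is CR-regular at
$p$. Hence a locally integrable infinitesimal CR diffeomorphism extending
microlocally to a wedge near $p$ is smooth near $p$.
\end{corollary}

The proof of Theorem~\ref{thm:mult} in \cite{FL} begins with microlocal elliptic
regularity for systems, for which a matrix pseudodifferential calculus is set up.
It then differentiates the identity $\theta(X)=\overline{\theta(X)}$ repeatedly
and solves for the components of $X$ in terms of derivatives of their conjugates.
The wavefront sets of the two sides are compared at the very end. Our observation
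is that this comparison can be made \emph{before} differentiating: the real
distribution $\theta(X)$ is already smooth. From then on one only differentiates
smooth functions, so neither the conjugate components nor elliptic regularity are
needed. For Corollary~\ref{cor:weak}, we avoid the computation of iterated Lie
derivatives in \cite{FL} by trading $s^m$ for the CR function $w^m$.

The ingredients themselves are known. The use of the reality condition, of the CR
equations and of Cramer's rule comes from \cite{FL}, and the exclusion of
opposite covectors goes back at least to \cite{BX}. Passing from vector
multipliers to scalar ones by determinants is familiar from Kohn's work
\cite{Ko}. Reflection arguments for sections of bundles are also the subject of
\cite{LM,LB}, and we claim no priority over those papers for any individual step.
Our division lemma is the first-order case of the one in \cite{FL}, and dividing
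by one factor at a time appears in \cite{Fu} for normal crossings. The example is
obtained by a blow-up, a construction studied systematically by Kruglikov
\cite{Kr}.

Section~\ref{sec:prelim} fixes the notation, and Sections~\ref{sec:micro}
and~\ref{sec:div} contain one lemma each. Theorem~\ref{thm:mult} is proved in
Section~\ref{sec:proof}, its consequences in Section~\ref{sec:further}, and
Proposition~\ref{prop:literal}(ii) in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{BER,FL}. The CR bundle $\V\subset\C TM$ is
involutive and satisfies $\V\cap\overline\V=0$; its smooth sections are the
\emph{CR vector fields}. The smooth sections of $T'M=\V^\perp$ are the
\emph{holomorphic forms}, and the real ones among them, that is, the sections of
$T^0M$, are the \emph{characteristic forms}. By involutivity, $\Lie_L$ preserves
holomorphic forms for each CR vector field $L$.

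A distributional section $X$ of $(T'M)^*$ assigns to each holomorphic form
$\omega$ a distribution $\omega(X)$, and this assignment is $\E(M)$-linear. The
section is smooth, or locally integrable, if all the $\omega(X)$ are. As in
\cite{FL}, the product $\lambda X$ is taken in $(T'M)^*$.

\begin{definition}
Such an $X$ is an \emph{infinitesimal CR diffeomorphism with distributional
coefficients} if
\begin{align}
\theta(X)&=\overline{\theta(X)},\label{e:real}\\
L\bigl(\omega(X)\bigr)&=(\Lie_L\omega)(X)\label{e:CR}
\end{align}
for all characteristic forms $\theta$, holomorphic forms $\omega$ and CR vector
fields $L$.
\end{definition}

The following facts are needed only to find multipliers on hypersurfaces. If
$M=\{\rho=0\}\subset\C^N$, then the differentials of the holomorphic coordinates
form a frame $\omega^1,\dots,\omega^N$ of $T'M$, and $i\partial\rho$ restricts to
a characteristic form. If $V^1,\dots,V^N\in E$ and
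$V^1\wedge\dots\wedge V^N=\lambda\,\omega^1\wedge\dots\wedge\omega^N$, then
$\lambda\in\Mult$: take the dual frame in \eqref{e:mult}. Finally, for a smooth
CR function $f$ we have $\Lie_L\,df=d(Lf)=0$, so that
\begin{equation}\label{e:lie}
\Lie_L(g\,df)=(Lg)\,df,\qquad g\in\E(M).
\end{equation}

\section{Microlocal analysis for real-valued distributions}\label{sec:micro}

Recall that $(x,\xi)\notin\WF(u)$ if, for some test function $\chi$ with
$\chi(x)\neq0$, the Fourier transform $\widehat{\chi u}$ decays rapidly in a
conic neighborhood of $\xi$. A distribution with empty wavefront set is smooth
\cite[Proposition~8.1.3]{H1}. This is all we need for the following standard form
of the Schwarz reflection principle.

\begin{lemma}\label{lem:real}
A real-valued distribution $u$ is smooth if $\WF(u)$ contains no pair of opposite
covectors $(x,\xi)$, $(x,-\xi)$.
\end{lemma}

\begin{proof}
Since $u$ is real,
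$\widehat{\bar\chi u}(-\xi)=\overline{\widehat{\chi u}(\xi)}$. Hence $\WF(u)$ is
invariant under $\xi\mapsto-\xi$, and the hypothesis forces it to be empty.
\end{proof}

\section{A division lemma}\label{sec:div}

\begin{lemma}\label{lem:div}
Let $s$ be smooth and real-valued with $ds(p)\ne0$, and let $u$ be locally
integrable. If $su$ is smooth near $p$, then so is $u$.
\end{lemma}

\begin{proof}
We may assume that $s(p)=0$ and use coordinates $(x,s)$ near $p$. Write the
smooth function $su$ as $f(x)+sg(x,s)$ with $f$ and $g$ smooth. Then
$f(x)/s=u-g$ is locally integrable. As $1/s$ is not integrable near $0$, Fubini's
theorem gives $f=0$. Thus $u=g$ almost everywhere.
\end{proof}

\section{Proof of Theorem~\ref{thm:mult}}\label{sec:proof}

Let $F$ be the $\E(M)$-module of all holomorphic forms $\omega$ for which
$\omega(X)$ is smooth.

If $\theta$ is a characteristic form, then $\theta(X)$ is real by \eqref{e:real},
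and its wavefront set lies in $\Gamma$. Each $\Gamma_p$ is convex and omits $0$,
so it contains no pair of opposite covectors. Lemma~\ref{lem:real} gives
$\theta\in F$. By \eqref{e:CR}, $\omega\in F$ implies $\Lie_L\omega\in F$ for
every CR vector field $L$. Therefore $E\subset F$, which is the first assertion.

Now let $\lambda=\det(V^i(Y_j))$ be one of the generators \eqref{e:mult} of
$\Mult$, and let $\omega$ be any holomorphic form. Since $T'M$ has rank $N$, the
forms $\omega,V^1,\dots,V^N$ are linearly dependent at each point, so
\[
\det\begin{pmatrix}
\omega&\omega(Y_1)&\cdots&\omega(Y_N)\\
V^1&V^1(Y_1)&\cdots&V^1(Y_N)\\
\vdots&\vdots&&\vdots\\
V^N&V^N(Y_1)&\cdots&V^N(Y_N)
\end{pmatrix}=0 .
\]
Expansion along the first column expresses $\lambda\omega$ as a combination of
$V^1,\dots,V^N$ with smooth coefficients. Hence $\lambda\omega\in E\subset F$,
that is, $\omega(\lambda X)$ is smooth. As $\omega$ was arbitrary, $\lambda X$ is
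smooth. \qed

\begin{remark}
The proof uses only that $\WF(\theta(X))$ contains no opposite covectors for
characteristic $\theta$. In particular, the inclusion of the wavefront sets in
$T^0M$, which is part of Definition~\ref{def:ext}, plays no role.
\end{remark}

\section{Proof of the remaining statements in Section~\ref{sec:intro}}
\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a component of $X$ in a frame near $p$. By Theorem~\ref{thm:mult},
$s_1\cdots s_\ell\,u$ is smooth near $p$. Each product $s_j\cdots s_\ell\,u$ is
locally integrable, as is $u$, so Lemma~\ref{lem:div} removes the factors one
after another.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:literal}(i)]
Let $\lambda$ be the given multiplier. Near $p$ and off $\Sigma$, the section
$X=\lambda^{-1}(\lambda X)$ is smooth. On $\Sigma$, the order of vanishing of
$\lambda$ is upper semicontinuous, hence finite near $p$. In any nonempty open
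subset of this part of $\Sigma$, the points where the order is smallest form a
nonempty open set. So the order is locally constant on a dense open subset, and
Theorem~\ref{thm:main} applies at each point of that subset.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
We replace $M$ by a small neighborhood of $p=0$, with coordinates $(z,s)$, and
put $\rho=\imag w-s^m\varphi$. Then $\rho_w\neq0$, and on $M$ we have
$w=s(1+is^{m-1}\varphi)$, where the second factor has no zeros. Hence $E$
contains the form
\[
\vartheta=\frac{\partial\rho}{\rho_w}=dw+w^m\sum_{j=1}^nc_j\,dz_j,
\qquad c=(c_1,\dots,c_n)=h\,\varphi_z,
\]
where $h=-\rho_w^{-1}(1+is^{m-1}\varphi)^{-m}$ is smooth and nowhere zero. The
vector fields
$L_j=\partial_{\bar z_j}-is^m\varphi_{\bar z_j}w_s^{-1}\partial_s$ form a basis
of the CR vector fields. Write $L^\alpha=L_1^{\alpha_1}\cdots L_n^{\alpha_n}$, and
$\Lie^\alpha$ for the corresponding product of Lie derivatives. Because $w$ is a
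CR function, \eqref{e:lie} gives
\[
\Lie^\alpha\vartheta=w^m\sum_{j=1}^n(L^\alpha c_j)\,dz_j,\qquad\alpha\neq0 .
\]

Along $\{s=0\}$ we have $L_j=\partial_{\bar z_j}$, which is tangent to
$\{s=0\}$. Thus $L^\alpha c(0)=\partial_{\bar z}^\alpha c(0)$. By the Leibniz
rule for $\varphi_z=h^{-1}c$, the span of these vectors for $|\alpha|\le k$
contains all $\varphi_{z\bar z^\alpha}(0)$ with $|\alpha|\le k$, so it is $\C^n$.
As $c(0)=0$, there are nonzero multi-indices $\alpha^1,\dots,\alpha^n$ such that
$\mu=\det(L^{\alpha^i}c_j)$ does not vanish at $0$. Now
\[
\vartheta\wedge\Lie^{\alpha^1}\vartheta\wedge\dots\wedge\Lie^{\alpha^n}\vartheta
=\mu\,w^{mn}\,dw\wedge dz_1\wedge\dots\wedge dz_n .
\]
So $\mu w^{mn}$ is a multiplier, and it equals $s^{mn}$ times a function which
does not vanish at $0$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{An example}\label{sec:example}

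We prove Proposition~\ref{prop:literal}(ii); nothing above depends on this
section. Fix $k\geq2r+3$. In $\C^3$, with coordinates $(z,\zeta,w)$, let $M$ be a
small neighborhood of $0$ in the hypersurface
\[
\rho:=\imag\bigl(w+\bar z^k\zeta w\bigr)-|z|^2=0 .
\]
Put $s=\real(w+\bar z^k\zeta w)$ and $q=s+i|z|^2$. Then $(z,\zeta,s)$ are
coordinates on $M$, and $w=q/(1+\bar z^k\zeta)$.

\subsection*{The multiplier}
With $\eta=\zeta w$, a characteristic form is
\[
\theta=2i\,\partial\rho=dw+\bar z^k\,d\eta-a\,dz,\qquad
a=2i\bar z+kz^{k-1}\bar\eta .
\]
Let $L=\partial_{\bar z}-(\rho_{\bar z}/\rho_{\bar w})\partial_{\bar w}$. This is
a CR vector field with $L\bar z=1$ and $La(0)=2i$. By \eqref{e:lie},
\[
\Lie_L\theta=k\bar z^{k-1}d\eta-(La)\,dz,\qquad
\Lie_L^k\theta=k!\,d\eta-(L^ka)\,dz .
\]
Consequently
\[
\theta\wedge\Lie_L\theta\wedge\Lie_L^k\theta
=\mu\,dw\wedge dz\wedge d\eta=\mu\,w\,dw\wedge dz\wedge d\zeta,
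\qquad \mu=k\bar z^{k-1}L^ka-k!\,La .
\]
Since $\mu(0)\neq0$, we get $q\in\Mult$ after shrinking $M$. The zeros of $q$ lie
in $\{s=0\}$. So for each $p\in M$, the multiplier $(s-s(p))\,q$ has the
hypersurface $\{s=s(p)\}$ as its zero set near $p$, and it vanishes to order at
most $2$. Thus the condition of Proposition~\ref{prop:literal} holds at every
point.

\subsection*{The automorphism}
On $M$, define
\[
u=\frac{z^k}{w}=(1+\bar z^k\zeta)\,\frac{z^k}{q}\quad\text{where }q\ne0,
\qquad u=0\quad\text{where }q=0 .
\]
Since $|z|^2\le|q|$, the derivatives of $u$ of order $j$ are $O(|q|^{k/2-1-j})$.
Hence $u$ is of class $C^r$. It is CR where $q\neq0$, and so everywhere by
continuity. It is not smooth at $0$, because it equals $-iz^{k-1}/\bar z$ on
$\{s=\zeta=0\}$.

The maps $(z,\zeta,w)\mapsto(z,\zeta+\tau u,w)$, $\tau\in\R$, change
$w+\bar z^k\zeta w$ by the real quantity $\tau|z|^{2k}$. They therefore form a
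local flow on $M$, consisting of CR maps of class $C^r$. Its generator $X$ is a
real vector field with
\[
dz(X)=dw(X)=0,\qquad d\zeta(X)=u .
\]
So $X$ is of class $C^r$ but not smooth. It satisfies \eqref{e:real} because it
is real, and \eqref{e:CR} by \eqref{e:lie}, because $u$ is CR.

\subsection*{Microlocal extension}
Every $\omega(X)$ is a smooth multiple of the locally integrable function
\[
\frac1q=-i\int_0^\infty e^{i\tau q}\,d\tau .
\]
This is an oscillatory integral with phase $\phi=\tau q$, where $\imag\phi\ge0$
and $d\phi\neq0$. The wavefront set of such an integral is contained in the set
of covectors $d_x\phi$ at points where $\partial_\tau\phi=0$
\cite[Theorem~8.1.9]{H1}. Here these are the positive multiples of $ds$ over
$\{z=s=0\}$, and at such points $ds=dw=\theta$. Thus Definition~\ref{def:ext} is
satisfied with $\Gamma_p=\{\tau\theta_p:\tau>0\}$. \qed

\end{document}
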